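\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cAb}{\overline{\mathcal A}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Tm}{T_{\max}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

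\begin{document}
\title[Suppression and creation of blow-up by advection]
{Suppression and creation of blow-up by advection in epitaxial thin film growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the advective thin film equation
\[
\partial_tu+v\cdot\nabla u+\Delta^2u=-\nabla\cdot(\abs{\nabla u}^{p-2}\nabla u)
\]
on $\T^d$, $d\ge2$, where $v$ is incompressible. For every $p>2$, an explicit steady flow gives global existence and exponential decay for arbitrarily large Lipschitz data, and its speed has the optimal order. We also determine when a small dissipation time alone prevents blow-up. For $p<p_c=2+4/(d+2)$ it always does, with no restriction on the size of $v$ and with a threshold of optimal order. For $p=p_c$ it does below a critical $L^2$ norm, and fails above it. For $p>p_c$ it fails for every nonconstant Lipschitz datum: however small the datum is, some smooth flow with arbitrarily small dissipation time makes it blow up.
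\end{abstract}
\maketitle

\section{Introduction}

Whether stirring can keep a nonlinear parabolic equation from forming singularities is a question that arises in chemotaxis, combustion and phase separation. Flows that enhance dissipation \cite{CKRZ} are known to prevent blow-up in Keller--Segel type equations \cite{KX,BH,IXZ}. They also stabilize fourth-order models such as the Cahn--Hilliard and Kuramoto--Sivashinsky equations \cite{FFIT,FM,FFHMQ}. In many of these works a flow $v$ is measured by its \emph{dissipation time} $\tau^*(v)$, the time that the linear part of the equation needs to halve the $L^2$ norm.

The equation studied here comes from continuum models of epitaxial thin film growth \cite{Zangwill,ORS,KSW}. On $\T^d=\R^d/\Z^d$, $d\ge2$, it reads
\begin{equation}\label{e:main}
\partial_tu+v\cdot\nabla u+\Delta^2u=-\nabla\cdot F(\nabla u),\qquad u(0)=u_0,
\end{equation}
where $F(\xi)=\abs\xi^{p-2}\xi$, $p>2$, and $v$ is divergence free. The unknown $u$ is the height of the film. The term $\Delta^2u$ models surface diffusion, and the right-hand side models an uphill current of atoms. For $v=0$, equation \eqref{e:main} is the $L^2$ gradient flow of
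\[
E(f)=\tfrac12Q(f)-\tfrac1pP(f),\qquad Q(f)=\norm{\Delta f}_2^2,\qquad P(f)=\norm{\nabla f}_p^p,
\]
and data with negative energy blow up \cite{IMO,FHX}.

The closest earlier work is that of Feng, Hu and Xu \cite{FHX}. For $d=2$ and $2<p<3$, they proved global existence and exponential decay provided that
\begin{equation}\label{e:old}
\norm v_\infty\,\tau^*(v)^{5/4}+\tau^*(v)^{3/4}
\end{equation}
is small in terms of $\norm{u_0}_2$. They also noted that their argument applies in three dimensions for a smaller range of $p$. Feng and Xu \cite{FX} later showed that strong and fine cellular flows make $\tau^*$ small, as had been expected in \cite{FFIT}. They pointed out that this does not control \eqref{e:old}, and left open whether any steady flow does. We are not aware of a suppression result for \eqref{e:main} with $p\ge3$.

We treat all $p>2$ and all $d\ge2$. Set
\[
p_c=2+\frac4{d+2},\qquad \sigma=\frac{(d+2)(p_c-p)}8 .
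\]
Thus $p_c$ is the $L^2$-critical exponent, and $p_c=3$ when $d=2$. For mean-zero data, our results are the following.
\begin{itemize}
\item[(1).] For every $p>2$, a steady flow $N^3V(Nx)$ suppresses blow-up as soon as $N^2\ge C\norm{\nabla u_0}_\infty^{p-2}$ (Theorem~\ref{t:steady}). Up to a constant factor, no slower flow can do so for all data of a given large slope (Corollary~\ref{c:speed}).
\item[(2).] For $p<p_c$, the single condition $\tau^*(v)^\sigma\norm{u_0}_2^{p-2}\le c$ gives global existence and decay. For $p=p_c$, a small dissipation time suffices if $\norm{u_0}_2$ is below a value $B_c$ given by a Gagliardo--Nirenberg constant (Theorem~\ref{t:diss}).
\item[(3).] The exponent $\sigma$, the value $B_c$ and the range of $p$ in (2) are all sharp (Theorem~\ref{t:blow}). In particular, for $p>p_c$ \emph{every} nonzero Lipschitz datum is driven to blow-up by a smooth flow with arbitrarily small dissipation time.
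\end{itemize}
The only case of this classification that we do not settle is $p=p_c$ with $\norm{u_0}_2$ exactly equal to $B_c$.

The flows in (1) do not mix. They create a large effective diffusion of second order, as in \cite{FP,IXZ}, while increasing $\abs{\nabla u}$ only by a bounded factor. The estimates that express this are in the spirit of Avellaneda and Lin \cite{AL}, and we obtain them from Bloch waves \cite{CV}. The proof of (3) exploits the lack of a maximum principle. For $p\le4$ we show that stirring can bring $u_0$, in an arbitrarily short time, close to any mean-zero function whose $L^2$ norm is no larger (Theorem~\ref{t:steer}). The reason is that the only convex functionals $\int\Phi(u)$ dissipated by $\partial_t+\partial_x^4$ are quadratic. This fact is closely related to the theorem of Langer and Maz'ya \cite{LM} that higher-order operators do not generate $L^q$ contractions for $q\neq2$.

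The letters $C$ and $c$ stand for positive constants whose values are not tracked. We write $\norm\cdot_q$ for the norm of $L^q$.

\medskip

Section~\ref{s:local} collects the local theory. Section~\ref{s:global} proves the two global existence theorems, and Section~\ref{s:blow} proves the blow-up results that show their sharpness.

\section{Epitaxial thin film growth equation with a bounded flow}\label{s:local}

By a \emph{flow} we mean a divergence-free field $v\in L^\infty([0,\infty)\times\T^d)$. Equation \eqref{e:main} conserves the mean and is invariant under adding constants. We therefore always take $u_0$ in $L^2_0$, the mean-zero subspace of $L^2(\T^d)$. Let $S_{s,t}$ be the solution operator of $\partial_tw+v\cdot\nabla w+\Delta^2w=0$. It is a contraction on $L^2$.

\begin{definition}
The \emph{dissipation time} $\tau^*(v)$ is the least $t$ such that $\norm{S_{s,s+t}}_{L_0^2\to L_0^2}\le\frac12$ for all $s\ge0$.
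\end{definition}

Poincar\'e's inequality gives $\tau^*(v)<1$. We shall use the standard bounds
\begin{equation}\label{e:free}
\norm{\nabla^je^{-t\Delta^2}f}_q\le Ct^{-\frac j4-\frac d4(\frac1m-\frac1q)}\norm f_m,\qquad 0<t\le1,\quad 1\le m\le q\le\infty .
\end{equation}

\subsection{Local existence with $W^{1,\infty}$ initial data}
A \emph{mild solution} is a function $u$, locally bounded in time with values in $W^{1,\infty}$, such that
\begin{equation}\label{e:mild}
u(t)=e^{-t\Delta^2}u_0-\int_0^te^{-(t-s)\Delta^2}\big(\nabla\cdot F(\nabla u)+v\cdot\nabla u\big)\,ds .
\end{equation}
We say that $f_n\to f$ \emph{boundedly} if $f_n\to f$ uniformly and $\sup_n\norm{\nabla f_n}_\infty<\infty$.

\begin{proposition}\label{p:lip}
Let $p>2$ and $u_0\in W^{1,\infty}$.
\begin{itemize}
\item[(1).] There is a unique maximal mild solution, defined on $[0,\Tm)$. It is continuous in $W^{1,\infty}$ for $t>0$. If $\Tm<\infty$, then $\norm{\nabla u(t)}_\infty\to\infty$ as $t\to\Tm$.
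\item[(2).] Let $T<\Tm$. Then $\norm{\nabla^2u(t)}_\infty\le Ct^{-1/4}$ on $(0,T]$. If $u_0\in H^2$, then $u\in L^2(0,T;H^4)\cap H^1(0,T;L^2)$.
\item[(3).] Let $0<T<\Tm$. Suppose that $u_{0,n}\to u_0$ boundedly, and that $v_n$ are uniformly bounded flows with $v_n\to v$ in $L^1(0,T;L^\infty)$. For large $n$ the corresponding solutions $u_n$ exist on $[0,T]$, and $u_n(T)\to u(T)$ in $W^{2,\infty}$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $F$ is locally Lipschitz, \eqref{e:free} shows that the right-hand side of \eqref{e:mild} is a contraction on a ball of $L^\infty(0,t_0;W^{1,\infty})$. The radius and $t_0$ depend only on bounds for $\norm{\nabla u_0}_\infty$ and $\norm v_\infty$. This gives (1).

Applying $\nabla^2$ to \eqref{e:mild} produces the integrable singularity $(t-s)^{-3/4}$, which gives the first bound in (2). Hence $\nabla\cdot F(\nabla u)+v\cdot\nabla u\in L^2((0,T)\times\T^d)$, and the rest of (2) is maximal regularity in $L^2$.

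For (3), put $w=u_n-u$. As long as $\nabla u_n$ stays in a fixed ball of $L^\infty$,
\[
\norm{\nabla w(t)}_\infty\le o(1)\,t^{-1/4}+C\int_0^t(t-s)^{-1/2}\norm{\nabla w(s)}_\infty\,ds .
\]
Gronwall's inequality gives $\norm{\nabla w(t)}_\infty\le o(1)t^{-1/4}$. The required bound on $\nabla u_n$ holds on a fixed interval $[0,t_0]$ by the first paragraph, and on $[t_0,T]$ by a continuity argument. Inserting the estimate for $\nabla w$ into \eqref{e:mild} gives $\norm{w(T)}_{W^{2,\infty}}\to0$.
\end{proof}

\subsection{Local existence with $L^2$ initial data}
In this subsection $2<p\le p_c$ and $T\le1$, and \emph{no constant depends on $v$} unless we say so. Let
\[
\cE_T=C([0,T];L^2_0)\cap L^2(0,T;H^2),\qquad \norm w_{Y_T}=\norm{\nabla w}_{L^p((0,T)\times\T^d)} .
\]
For mean-zero $f$, the Gagliardo--Nirenberg inequality reads
\begin{equation}\label{e:GN}
P(f)\le C\norm f_2^{p-2+2\sigma}Q(f)^{1-\sigma}.
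\end{equation}
By H\"older's inequality in time, $\norm w_{Y_T}\le CT^{\sigma/p}\norm w_{\cE_T}$. Suppose that $\partial_tw+v\cdot\nabla w+\Delta^2w=\nabla\cdot H$. The advection term drops out of the energy identity, so
\[
\norm w_{\cE_T}^2\le C\norm{w(0)}_2^2+C\norm H_{L^{p'}_{t,x}}\norm w_{Y_T},
\]
and therefore
\begin{equation}\label{e:lin}
\norm w_{\cE_T}\le C\big(\norm{w(0)}_2+T^{\sigma/p}\norm H_{L^{p'}_{t,x}}\big).
\end{equation}
By density, this linear problem has a unique solution in $\cE_T$ for every $H\in L^{p'}_{t,x}$, and the solution satisfies the energy identity.

\begin{proposition}\label{p:L2}
Let $2<p\le p_c$ and $u_0\in L^2_0$. Then \eqref{e:main} has a unique maximal solution on an interval $[0,T^*)$ that lies in $\cE_T$ for every $T<T^*$. It satisfies $\frac d{dt}\norm u_2^2=2P(u)-2Q(u)$ and
\begin{equation}\label{e:diff}
\norm{u-S_{0,\cdot}u_0}_{\cE_T}\le CT^{\sigma/p}\norm u_{Y_T}^{p-1}.
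\end{equation}
Moreover:
\begin{itemize}
\item[(1).] If $T^\sigma\norm{u_0}_2^{p-2}\le c$, then $T^*>T$ and $\norm u_{Y_T}\le CT^{\sigma/p}\norm{u_0}_2$.
\item[(2).] If $T^*<\infty$, then $\int_0^{T^*}P(u)\,dt=\infty$.
\item[(3).] If $u_0\in W^{1,\infty}$, then $u$ is the mild solution and $T^*=\Tm$.
\end{itemize}
\end{proposition}

\begin{proof}
Send $u$ to the solution of the linear problem with $H=-F(\nabla u)$ and datum $u_0$. Put $\varrho=\norm{S_{0,\cdot}u_0}_{Y_T}\le CT^{\sigma/p}\norm{u_0}_2$. By \eqref{e:lin} and
\[
\norm{F(\nabla u_1)-F(\nabla u_2)}_{L^{p'}_{t,x}}\le C(\norm{u_1}_{Y_T}+\norm{u_2}_{Y_T})^{p-2}\norm{u_1-u_2}_{Y_T},
\]
this map is a contraction on $\{\norm u_{Y_T}\le2\varrho\}$ whenever $T^{2\sigma/p}\varrho^{p-2}$ is small. That holds under the hypothesis of (1). It also holds for any datum when $T$ is small, since $\varrho\to0$ as $T\to0$. The same estimate on short intervals gives uniqueness, and \eqref{e:diff} is a case of \eqref{e:lin}. If $\int_0^{T^*}P(u)\,dt<\infty$, then \eqref{e:lin} extends $u$ continuously in $L^2$ to $t=T^*$, and $u$ can be continued. This proves (2).

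For (3), Proposition~\ref{p:lip} and uniqueness give $\Tm\le T^*$. Suppose $\Tm<T^*$. By \eqref{e:GN} with the exponent $p_c$, the function $a=\abs{\nabla u}^{p-2}+\abs v$ lies in $L^{(d+4)/2}((0,\Tm)\times\T^d)$. Fix a large $q<\infty$ and let $\frac1m=\frac1q+\frac2{d+4}$. For $t_0<t<\Tm$, \eqref{e:free} gives
\[
\norm{\nabla u(t)}_q\le C\norm{\nabla u(t_0)}_\infty+C\int_{t_0}^t(t-s)^{-1+\frac2{d+4}}\norm{a\nabla u(s)}_m\,ds .
\]
We apply the Hardy--Littlewood--Sobolev inequality in time. On $\Omega=(t_0,t_1)\times\T^d$ with $t_1<\Tm$, it gives
\[
\norm{\nabla u}_{L^q(\Omega)}\le C\norm{\nabla u(t_0)}_\infty+C\norm a_{L^{(d+4)/2}(\Omega)}\norm{\nabla u}_{L^q(\Omega)} .
\]
The last term can be absorbed if $t_0$ is close to $\Tm$. So $\nabla u\in L^q_{t,x}$ up to time $\Tm$ for every finite $q$. One more use of \eqref{e:mild} and \eqref{e:free} shows that $\nabla u$ is bounded, which contradicts Proposition~\ref{p:lip}(1).
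\end{proof}

\section{Global existence of the solutions}\label{s:global}

This section has two parts. In Section~\ref{s:steady} we exhibit steady flows that prevent blow-up for every $p>2$. In Section~\ref{s:diss} we take $p\le p_c$ and allow any flow with small dissipation time.

\subsection{Global existence with steady flows}\label{s:steady}
Fix a smooth, mean-zero, divergence-free field $V$ on $\T^d$ whose components are linearly independent functions. Examples are the cellular flow $\nabla^\perp(\sin2\pi x_1\sin2\pi x_2)$ when $d=2$, and $(\sin2\pi x_2,\dots,\sin2\pi x_d,\sin2\pi x_1)$ in any dimension. For $N\in\N$ put
\[
v_N(x)=N^3V(Nx).
\]

\begin{theorem}\label{t:steady}
Let $p>2$ and $d\ge2$. There are constants $C$ and $c$, depending only on $V$ and $p$, with the following properties.
\begin{itemize}
\item[(1).] $\tau^*(v_N)\le CN^{-2}$.
\item[(2).] If $u_0\in W^{1,\infty}$ and $N^2\ge C\norm{\nabla u_0}_\infty^{p-2}$, then the solution of \eqref{e:main} with $v=v_N$ is global. For all $t\ge0$ it satisfies
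\begin{gather}
\norm{\nabla u(t)}_\infty\le Ce^{-cN^2t}\norm{\nabla u_0}_\infty,\notag\\
\norm{\nabla(u(t)-S_{0,t}u_0)}_\infty\le CN^{-2}\norm{\nabla u_0}_\infty^{p-1}.\label{e:close}
\end{gather}
\end{itemize}
\end{theorem}

\begin{remark}
Rougher data are covered whenever they admit a local solution that becomes Lipschitz, since the flow can be switched on at a positive time.
\end{remark}

The proof rests on two lemmas about $\cL=\Delta^2+V\cdot\nabla$ on $\R^d$. The first says that its kernel spreads like that of a second-order equation at large times.

\begin{lemma}\label{l:kernel}
Let $\Gamma_t(x,y)$ be the kernel of $e^{-t\cL}$, and let $r=r(t)=\max\{t^{1/4},t^{1/2}\}$. For $a,b\in\{0,1\}$ and all $t>0$,
\[
\abs{\nabla_x^a\nabla_y^b\Gamma_t(x,y)}\le Cr^{-d-a-b}\big(1+\abs{x-y}/r\big)^{-d-2}.
\]
\end{lemma}

Lemma~\ref{l:kernel} bounds $\nabla e^{-t\cL}\nabla\cdot$ on $L^\infty$ by $C/t$ for large $t$, which is just short of being integrable. The second lemma removes the resulting logarithm. For $n\in\Z^d$ let $\delta_nH=H(\cdot+n)-H$, and set
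\[
[H]=\sup_{n\ne0}\abs n^{-1/2}\norm{\delta_nH}_\infty,\qquad
\norm H_{Z_T}=\sup_{0<t\le T}\big(\norm{H(t)}_\infty+t^{1/4}[H(t)]\big).
\]

\begin{lemma}\label{l:schauder}
With a constant independent of $T$,
\[
\norm{\nabla e^{-t\cL}f}_{Z_T}\le C\norm{\nabla f}_\infty,\qquad
\Big\lVert\int_0^t\nabla e^{-(t-s)\cL}\nabla\cdot H(s)\,ds\Big\rVert_{Z_T}\le C\norm H_{Z_T}.
\]
\end{lemma}

We derive the theorem from these lemmas before proving them.

\begin{proof}[Proof of Theorem~\ref{t:steady}]
Let $\cH_{N,s}=S_{0,s/N^2}$ for the flow $v_N$. On periodic functions on $\R^d$, this operator has the kernel $k(x,y)=N^d\Gamma_{sN^2}(Nx,Ny)$. If $sN^2\ge1$, Lemma~\ref{l:kernel} gives
\begin{equation}\label{e:H}
\abs{\nabla_x^a\nabla_y^bk(x,y)}\le Cs^{-(d+a+b)/2}\big(1+\abs{x-y}/\sqrt s\big)^{-d-2}.
\end{equation}
So $\nabla\cH_{N,s}$ has norm at most $Cs^{-1/2}$ on both $L^2(\T^d)$ and $L^\infty(\T^d)$. By Poincar\'e's inequality there is $s_0\ge1$, independent of $N$, such that for mean-zero $f$
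\begin{equation}\label{e:half}
\norm{\cH_{N,s_0}f}_2\le\tfrac12\norm f_2,\qquad\norm{\nabla\cH_{N,s_0}f}_\infty\le\tfrac14\norm{\nabla f}_\infty .
\end{equation}
This proves (1).

For (2), let $M=\norm{\nabla u_0}_\infty$ and $U(t,y)=Nu(N^{-4}t,N^{-1}y)$. This rescaling preserves the size of the gradient, and
\[
U(t)=e^{-t\cL}U(0)-N^{-2}\int_0^te^{-(t-s)\cL}\nabla\cdot F(\nabla U(s))\,ds .
\]
Since $\norm{F(H)}_{Z_T}\le C\norm H_{Z_T}^{p-1}$, Lemma~\ref{l:schauder} shows that $z(T)=\norm{\nabla U}_{Z_T}$ satisfies
\[
z(T)\le C_0M+CN^{-2}z(T)^{p-1}.
\]
The function $z$ is finite and continuous on the interval of existence, because $[H]\le2\norm H_\infty$. Also $z(0+)\le C_0M$, because the gradient of the integral term is $O(t^{1/2})$ as $t\to0$. If $N^{-2}M^{p-2}$ is small, it follows that $z\le2C_0M$ throughout. Hence $u$ is global and \eqref{e:close} holds.

By \eqref{e:close} and \eqref{e:half}, $\norm{\nabla u(s_0/N^2)}_\infty\le M/2$ when $N^{-2}M^{p-2}$ is small. Iterating gives the exponential decay.
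\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:kernel}]
For $t\le3$ and $a\le1$, the classical theory of parabolic equations with smooth bounded coefficients \cite[Chapter 9]{Friedman} gives
\[
\abs{\nabla^a_x\Gamma_t(x,y)}\le Ct^{-(d+a)/4}\exp\big(-c\abs{x-y}^{4/3}t^{-1/3}\big).
\]
The transposed kernel is that of $\Delta^2-V\cdot\nabla$, so the same bound holds for $y$-derivatives. The semigroup property gives the mixed derivative. From now on let $t\ge3$.

\step{Step 1: Bloch decomposition.}
For $\xi\in\R^d$ let $\cL_\xi=e^{-i\xi\cdot x}\cL e^{i\xi\cdot x}$, acting on $L^2(\T^d)$. The kernel of $e^{-t\cL_\xi}$ is
\[
\gamma_t(\xi;x,y)=\sum_{n\in\Z^d}e^{-i\xi\cdot(x+n-y)}\Gamma_t(x+n,y).
\]
Choose $\zeta\in C_c^\infty(\R^d)$ with $\sum_n\zeta(\xi+2\pi n)=1$, whose support meets $2\pi\Z^d$ only at $0$. Then
\begin{equation}\label{e:bloch}
\Gamma_t(x,y)=(2\pi)^{-d}\int\zeta(\xi)e^{i\xi\cdot(x-y)}\gamma_t(\xi;x,y)\,d\xi .
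\end{equation}
Since $V\cdot(\nabla+i\xi)$ is skew-adjoint,
\begin{equation}\label{e:re}
\operatorname{Re}\langle\cL_\xi f,f\rangle=\norm{(\nabla+i\xi)^2f}_2^2\ge\operatorname{dist}(\xi,2\pi\Z^d)^4\norm f_2^2,
\end{equation}
where $(\nabla+i\xi)^2=\sum_j(\partial_j+i\xi_j)^2$.

\step{Step 2: The lowest eigenvalue.}
The operator $\cL_0$ annihilates constants and preserves $L^2_0$, and $e^{-\cL_0}$ has norm at most $e^{-(2\pi)^4}$ on $L^2_0$. The family $\cL_\xi$ is polynomial in $\xi$ with the fixed domain $H^4$. By analytic perturbation theory \cite[Chapter VII]{Kato}, for small $\xi$ it has a simple eigenvalue $\lambda(\xi)$, smooth in $\xi$, with $\lambda(0)=0$. The spectral projection $\Pi_\xi$ has the kernel $\varphi_\xi(x)\psi_\xi(y)$, where $\varphi$ and $\psi$ are smooth in all variables and $\varphi_0=\psi_0=1$. By continuity, $\norm{e^{-\cL_\xi}(I-\Pi_\xi)}\le\frac12$ for small $\xi$.

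Write $\varphi_\xi=1+i\xi\cdot\chi+O(\abs\xi^2)$. To first order, the eigenvalue equation reads
\[
i\cL_0(\xi\cdot\chi)+i\xi\cdot V=\xi\cdot\nabla\lambda(0).
\]
Integrating over $\T^d$ gives $\nabla\lambda(0)=0$, and so $\cL_0\chi=-V$. Taking $f=\varphi_\xi$ in \eqref{e:re}, we find
\[
\operatorname{Re}\lambda(\xi)=\norm{\Delta(\xi\cdot\chi)}_2^2+O(\abs\xi^3).
\]
If $\Delta(\xi\cdot\chi)\equiv0$, then $\xi\cdot V\equiv0$, which forces $\xi=0$. Therefore $\operatorname{Re}\lambda(\xi)\ge c\abs\xi^2$ for small $\xi$.

\step{Step 3: The remainder.}
Let $\zeta_0$ be a cutoff with small support, equal to $1$ near $0$. Write
\[
\zeta e^{-t\cL_\xi}=\zeta_0e^{-t\lambda}\Pi_\xi+\zeta_0e^{-t\cL_\xi}(I-\Pi_\xi)+(\zeta-\zeta_0)e^{-t\cL_\xi}.
\]
On the supports of their cutoffs, the last two terms are semigroups whose time-one maps have norm at most $1-c$. This follows from Step 2 and \eqref{e:re}. Factor each of them into at most $t$ operators, each corresponding to a time between $1$ and $2$. These factors are smooth in $\xi$, by the formula for $\gamma_t$. By the Leibniz rule, every $\xi$-derivative of the product is $O(e^{-ct})$ in operator norm.

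The first and last factors have kernels that are $C^1$ in $x$ and in $y$. Hence the same decay holds pointwise for the kernel of the product and for its derivatives $\nabla_x^a\nabla_y^b$. Integrating by parts in \eqref{e:bloch}, we see that these two terms contribute at most $Ce^{-ct}(1+\abs{x-y})^{-d-2}$, which is acceptable.

\step{Step 4: The main term.}
Up to a constant factor, the first term contributes
\[
\int e^{i\xi\cdot(x-y)}\zeta_0(\xi)e^{-t\lambda(\xi)}\,(\nabla+i\xi)^a\varphi_\xi(x)\,(\nabla-i\xi)^b\psi_\xi(y)\,d\xi .
\]
The product of the last two factors vanishes to order $a+b$ at $\xi=0$, because $\varphi_0$ and $\psi_0$ are constant. Substitute $\xi=\eta/\sqrt t$. The function $t\lambda(\eta/\sqrt t)$ has real part at least $c\abs\eta^2$. Its gradient is $O(\abs\eta)$ and its higher derivatives are bounded. So the amplitude, multiplied by $t^{(a+b)/2}$, lies in a bounded set of Schwartz functions of $\eta$. Taking the Fourier transform gives the stated bound.
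\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:schauder}]
The operator $e^{-t\cL}$ commutes with $\delta_n$ and fixes constants. Thus
\[
\nabla e^{-t\cL}f(x)=\int\nabla_x\Gamma_t(x,y)(f(y)-f(x))\,dy,
\]
and $\norm{\nabla e^{-t\cL}f}_\infty\le C\min\{\norm{\nabla f}_\infty,r^{-1}\norm f_\infty\}$. Applied to $\delta_nf$, this gives
\[
\norm{\delta_n\nabla e^{-t\cL}f}_\infty\le C\min\{1,\abs n/r\}\norm{\nabla f}_\infty\le C\abs n^{1/2}t^{-1/4}\norm{\nabla f}_\infty .
\]
This proves the first estimate.

For the second, let $K_t=\nabla e^{-t\cL}\nabla\cdot$. If $H$ is $\Z^d$-periodic, then $\norm{K_tH}_\infty\le Ct^{-1/2}e^{-t}\norm H_\infty$. For $t\le2$ this follows from Lemma~\ref{l:kernel}. For $t\ge2$ we write $K_t=\nabla e^{-\cL}e^{-(t-2)\cL}e^{-\cL}\nabla\cdot$ and use the decay on $L^2_0(\T^d)$.

For general $H$, let $H_x$ be the periodic function that equals $H$ on the unit cube centered at $x$. Then $\abs{H(y)-H_x(y)}\le C\abs{x-y}^{1/2}[H]$, and Lemma~\ref{l:kernel} gives
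\begin{equation}\label{e:frozen}
\abs{K_t(H-H_x)(x')}\le Cr^{-3/2}[H]\qquad\text{for }\abs{x'-x}\le2r .
\end{equation}
Consequently
\begin{equation}\label{e:K1}
\norm{K_tH}_\infty\le Cr^{-3/2}[H]+Ct^{-1/2}e^{-t}\norm H_\infty .
\end{equation}

We next show that
\begin{equation}\label{e:K2}
\norm{\delta_nK_tH}_\infty\le Ck_n(t)[H],
\end{equation}
where $k_n(t)=\min\{1,\abs nt^{-1/2}\}t^{-3/4}+\abs n^{1/2}t^{-1/2}e^{-t}$. If $\abs n>r$, apply \eqref{e:K1} to $\delta_nH$. If $\abs n\le r$, let $\phi=e^{-t\cL/2}\nabla\cdot H$. Replacing $H$ by $H-H_x$ does not change $\delta_n\phi(x)$. So \eqref{e:frozen} at time $t/2$ gives $\abs{\delta_n\phi(x)}\le C\abs nr^{-3/2}[H]$. Since $\delta_nK_tH=\nabla e^{-t\cL/2}\delta_n\phi$, we gain one more factor $r^{-1}$, and \eqref{e:K2} follows.

Finally, $[H(s)]\le s^{-1/4}\norm H_{Z_T}$. By \eqref{e:K1} and $r\ge t^{1/2}$, the $L^\infty$ norm of $\int_0^tK_{t-s}H(s)\,ds$ is at most $C\norm H_{Z_T}$. Moreover $\int_0^\infty k_n\le C\abs n^{1/2}$ and $k_n(t)\le C\abs n^{1/2}/t$. Splitting the integral at $s=t/2$ gives
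\[
\int_0^tk_n(t-s)s^{-1/4}\,ds\le C\abs n^{1/2}t^{-1/4},
\]
which with \eqref{e:K2} bounds the seminorm.
\end{proof}

\subsection{Global existence with flows of small dissipation time}\label{s:diss}
For $p=p_c$ define
\[
C_{GN}=\sup_{0\ne\phi\in C_c^\infty(\R^d)}\frac{P(\phi)}{\norm\phi_2^{p-2}Q(\phi)},\qquad B_c=C_{GN}^{-1/(p-2)}.
\]
Thresholds of this kind go back to Weinstein \cite{Weinstein}.

\begin{theorem}\label{t:diss}
Let $u_0\in L^2_0$ and let $v$ be any flow.
\begin{itemize}
\item[(1).] Let $2<p<p_c$. There are $c$ and $C$, depending only on $p$ and $d$, such that if $\tau^*(v)^\sigma\norm{u_0}_2^{p-2}\le c$, then the solution is global and
\begin{equation}\label{e:decay}
\norm{u(t)}_2\le Ce^{-ct/\tau^*(v)}\norm{u_0}_2 .
\end{equation}
\item[(2).] Let $p=p_c$ and $B<B_c$. There are $\tau_0$, $c$ and $C$, depending only on $B$ and $d$, such that if $\norm{u_0}_2\le B$ and $\tau^*(v)\le\tau_0$, then the solution is global and \eqref{e:decay} holds.
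\end{itemize}
\end{theorem}

\begin{remark}
For $d=2$ and large data, (1) requires $\tau^*\le c\norm{u_0}_2^{-\theta}$ with $\theta=2(p-2)/(3-p)$. The threshold in \cite{FHX} requires the larger exponent $\theta(6-p)/3$, in addition to the restriction on $\norm v_\infty$.
\end{remark}

For part (2) we transfer the sharp constant to the torus.

\begin{lemma}\label{l:GN}
Let $p=p_c$ and $\epsilon>0$. For all $f\in H^2(\T^d)$,
\[
P(f)\le(C_{GN}+\epsilon)\norm f_2^{p-2}Q(f)+C_\epsilon\norm f_2^p .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:diss}]
Write $\tau=\tau^*(v)$. In each case it suffices to show that $u$ exists on $[0,\tau]$, that $\norm{u(t)}_2\le2\norm{u_0}_2$ there, and that $\norm{u(\tau)}_2\le(1-c)\norm{u_0}_2$. The hypothesis then holds again at time $\tau$, and we iterate.

In case (1), Proposition~\ref{p:L2}(1) and \eqref{e:diff} give
\[
\sup_{t\le\tau}\norm{u(t)-S_{0,t}u_0}_2\le C\tau^\sigma\norm{u_0}_2^{p-1}\le\tfrac14\norm{u_0}_2 .
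\]
Hence $\norm{u(\tau)}_2\le\frac34\norm{u_0}_2$.

In case (2) we use a dichotomy, as in \cite{KX,FFIT,FHX}. Fix $B_1\in(B,B_c)$ and put $X=\norm u_2^2$. As long as $X\le B_1^2$, Lemma~\ref{l:GN} gives
\[
X'+2c_1Q(u)\le C_1X,
\]
with constants that depend only on $B_1$ and $d$. Choose $\tau_0$ so that $e^{C_1\tau_0}<\min\{2,B_1^2/B^2\}$. By \eqref{e:GN} and Proposition~\ref{p:L2}(2), the solution exists on $[0,\tau]$. On this interval $X\le2X(0)$, and
\[
X(\tau)+2c_1\int_0^\tau Q(u)\,dt\le(1+2C_1\tau)X(0).
\]
If $\int_0^\tau Q(u)\,dt\le\eta X(0)$, then \eqref{e:GN} and \eqref{e:diff} give
\[
\norm{u(\tau)-S_{0,\tau}u_0}_2\le C\eta^{1/p'}B^{p-2}\norm{u_0}_2 .
\]
We fix $\eta$ so that this is at most $\frac14\norm{u_0}_2$, and conclude as in case (1). If instead $\int_0^\tau Q(u)\,dt>\eta X(0)$, then $X(\tau)\le(1-c_1\eta)X(0)$, provided that $2C_1\tau_0\le c_1\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:GN}]
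Take $\zeta\in C_c^\infty((0,1)^d)$ with $0\le\zeta\le1$ and $\norm\zeta_p\ge1-\delta$. Averaging over translations, we find a translate, still called $\zeta$, with $\norm{\zeta\nabla f}_p\ge(1-\delta)\norm{\nabla f}_p$. By interpolation,
\[
\norm{f\nabla\zeta}_p\le\delta\norm{\nabla f}_p+C_\delta\norm f_2,\qquad
\norm{\Delta(\zeta f)}_2\le(1+\delta)\norm{\Delta f}_2+C_\delta\norm f_2 .
\]
The inequality on $\R^d$, applied to $\zeta f$, now gives
\[
(1-2\delta)\norm{\nabla f}_p\le C_{GN}^{1/p}\norm f_2^{1-2/p}\big((1+\delta)\norm{\Delta f}_2+C_\delta\norm f_2\big)^{2/p}+C_\delta\norm f_2 .
\]
Raise this to the power $p$ and take $\delta$ small.
\end{proof}

\section{Finite time blow-up of the solutions}\label{s:blow}

In Section~\ref{s:slow} we show that a slow flow cannot prevent blow-up. In Section~\ref{s:result} we state the main result on flows with small dissipation time, and reduce it to a description of the states that stirring can reach. That description is proved in Sections~\ref{s:fast} and~\ref{s:steer}.

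\subsection{Blow-up with slow flows}\label{s:slow}
Set $\Lambda(f)=-E(f)/\norm f_2^2$. The next result adapts Levine's method \cite{Levine}, used for $v=0$ in \cite{IMO,FHX}, to a bounded drift.

\begin{theorem}\label{t:slow}
Let $p>2$ and $u_0\in H^2\cap W^{1,\infty}$, with $\Lambda_0=\Lambda(u_0)>0$. There is $c=c(p)$ such that if $\norm v_\infty\le c\Lambda_0^{3/4}$, then $\Lambda(u(t))\ge\Lambda_0$ on $[0,\Tm)$ and
\[
\Tm\le\frac2{p(p-2)\Lambda_0}.
\]
\end{theorem}

\begin{proof}
Put $X=\norm u_2^2$, $J=-E(u)$ and $g=\Delta^2u+\nabla\cdot F(\nabla u)$. By Proposition~\ref{p:lip}(2),
\[
X'=-2\langle g,u\rangle=2pJ+(p-2)Q(u),\qquad J'=\norm g_2^2+\langle g,v\cdot\nabla u\rangle .
\]
In particular $\norm g_2\ge X'/(2\sqrt X)$. As long as $J/X\ge\Lambda_0/2$, we have $Q(u)\le CX'$ and $X'\ge p\Lambda_0X$. Therefore
\[
\norm{v\cdot\nabla u}_2\le\norm v_\infty(XQ(u))^{1/4}\le C\norm v_\infty\Big(\frac X{X'}\Big)^{3/4}\frac{X'}{\sqrt X}\le\frac{p-2}{2p}\norm g_2,
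\]
if $c$ is small. It follows that
\[
J'\ge\frac{p+2}{2p}\,\frac{(X')^2}{4X}\ge\beta\,\frac{JX'}X,\qquad\beta=\frac{p+2}4>1 .
\]
So $X$ and $J/X^\beta$ are nondecreasing. Hence $J/X\ge\Lambda_0$, and this persists up to $\Tm$. Finally $X'\ge2p\Lambda_0X(0)^{1-\beta}X^\beta$, which gives the bound on $\Tm$.
\end{proof}

\begin{corollary}\label{c:speed}
Let $p>2$ and let $M$ be large. There is a steady flow with $\norm v_\infty\le CM^{3(p-2)/2}$ for which every solution with $\norm{\nabla u_0}_\infty\le M$ is global. Conversely, there is a smooth $u_0$ with $\norm{\nabla u_0}_\infty=M$ that blows up for every flow with $\norm v_\infty\le cM^{3(p-2)/2}$.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{t:steady}. For the second, take $u_0=\frac M{2\pi k}\sin2\pi kx_1$. Then $P(u_0)=c_pM^p$ and $Q(u_0)=2\pi^2k^2M^2$. Choose the integer $k$ so that $k^2$ is comparable to a small multiple of $M^{p-2}$. Then $\Lambda(u_0)\ge cM^{2(p-2)}$, and Theorem~\ref{t:slow} applies.
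\end{proof}

\subsection{Main result}\label{s:result}

\begin{theorem}\label{t:blow}
Let $u_0\in W^{1,\infty}\cap L^2_0$ be nonzero, and let $\tau>0$. Assume one of the following:
\begin{itemize}
\item[(1).] $p>p_c$;
\item[(2).] $p=p_c$ and $\norm{u_0}_2>B_c$;
\item[(3).] $p<p_c$, $\norm{u_0}_2\ge C$ and $\tau^\sigma\norm{u_0}_2^{p-2}\ge C$, where $C=C(p,d)$.
\end{itemize}
Then there is a flow $v\in C^\infty([0,\infty)\times\T^d)$ with $\tau^*(v)\le\tau$ for which $\Tm<\tau$.
\end{theorem}

\begin{remark}
The flow is adapted to $u_0$. The theorem makes no claim about large multiples of a prescribed mixing flow.
\end{remark}

Call a flow \emph{piecewise steady} if it consists of finitely many smooth time-independent fields, used one after another. Let $\cA_\tau$ be the set of all values $u(t)$, $0\le t<\min\{\tau,\Tm\}$, of solutions with datum $u_0$ and a piecewise steady flow. Let $\cAb_\tau$ be its closure in $L^2$, and put
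\[
\cR=\bigcap_{\tau>0}\cAb_\tau .
\]
The set $\cR$ is closed and contains $u_0$. The \emph{law} of a function is the image of Lebesgue measure under it. For finite measures on $\R$, we write $\nu\preceq\mu$ if $\int\Phi\,d\nu\le\int\Phi\,d\mu$ for all convex $\Phi$.

The proof of Theorem~\ref{t:blow} uses the next two statements.

\begin{proposition}\label{p:reach}
Let $p>2$ and $\tau>0$.
\begin{itemize}
\item[(1).] The $L^2$ distance from $f$ to $\cA_\tau$ depends only on the law of $f$.
\item[(2).] If $f\in\cAb_\tau$ and $\operatorname{law}(g)\preceq\operatorname{law}(f)$, then $g\in\cAb_\tau$.
\item[(3).] Let $f\in\cAb_\tau$ be Lipschitz, and suppose that the solution $\tilde u$ with datum $f$ and $v=0$ exists on $[0,h]$, $h>0$. Then $\tilde u(h)$ is a limit in $W^{2,\infty}$ of elements of $\cA_{\tau+h}$.
\end{itemize}
\end{proposition}

\begin{theorem}\label{t:steer}
Let $2<p\le4$ and $u_0\in W^{1,\infty}\cap L^2_0$. Then $\cR$ contains every $f\in L^2_0$ with $\norm f_2\le\norm{u_0}_2$.
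\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:blow}]
\step{Step 1: It suffices to find a smooth $f\in\cR$ with $\Lambda(f)\ge16/(p(p-2)\tau)$.}
Given such an $f$, the solution with datum $f$ and $v=0$ keeps $\Lambda\ge\Lambda(f)$, by Theorem~\ref{t:slow}. So Proposition~\ref{p:reach}(3) provides a piecewise steady flow and a time $0<t_1<\tau/4$ with $\Lambda(u(t_1))>\Lambda(f)/2$. Multiply this flow by a smooth function of time that vanishes near the switching times and near $t_1$, and equals $1$ outside a set of small measure. By Proposition~\ref{p:lip}(3), the strict inequality survives.

Put $v=0$ on $[t_1,\tau/2]$. By Theorem~\ref{t:slow}, $\Tm<\tau/2$. Continue $v$ smoothly so that $v=v_N$ for $t\ge3\tau/4$, where $N$ is chosen by Theorem~\ref{t:steady}(1) to have $\tau^*(v_N)\le\tau/4$. Every time interval of length $\tau$ ends with an interval of length $\tau/4$ on which $v=v_N$. Since $S_{s,t}$ is a contraction, $\tau^*(v)\le\tau$.

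\step{Step 2: The case $p>4$.}
By Jensen's inequality and Proposition~\ref{p:reach}(2), $\cR$ contains a smooth nonconstant mollification $f$ of $u_0$. We may assume $\partial_1f\not\equiv0$. For $k\in\N$, the function $f_k=f(x_1+kx_2,x_2,\dots,x_d)$ has the same law as $f$, so it lies in $\cR$. For large $k$ we have $P(f_k)\ge ck^p$ and $Q(f_k)\le Ck^4$. Hence $\Lambda(f_k)\to\infty$.

\step{Step 3: The case $p\le4$, $p\neq p_c$.}
Let $\phi\in C_c^\infty(\R^d)$ have mean zero. For $k$ large enough that the support fits in a unit cube, regard $f_k=k^{d/2}\phi(kx)$ as a function on $\T^d$. Then
\begin{equation}\label{e:scale}
\norm{f_k}_2=\norm\phi_2,\qquad Q(f_k)=k^4Q(\phi),\qquad P(f_k)=k^{4-4\sigma}P(\phi).
\end{equation}
Fix $\phi_0$ of mean zero, supported in $(0,1)^d$, with $\norm{\phi_0}_2=1$, and take $\phi=\norm{u_0}_2\phi_0$. By Theorem~\ref{t:steer}, $f_k\in\cR$ for all real $k\ge1$.

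If $p>p_c$, then $\sigma<0$ and $\Lambda(f_k)\to\infty$. If $p<p_c$, define $k$ by
\[
k^{4\sigma}=\norm{u_0}_2^{p-2}\,\frac{P(\phi_0)}{pQ(\phi_0)} .
\]
Under assumption (3) we have $k\ge1$, and $\Lambda(f_k)=\frac12k^4Q(\phi_0)=c\norm{u_0}_2^{(p-2)/\sigma}$ satisfies the condition of Step 1.

\step{Step 4: The case $p=p_c$.}
The function $b(t)=\sup\{\norm g_2:g\in\cA_t\}$ is nondecreasing and exceeds $B_c$. Apply Theorem~\ref{t:steer} with elements of $\cA_t$ as initial data. It shows that $\cAb_t$ contains every $f\in L^2_0$ with $\norm f_2\le b(t)$.

Suppose that $b(t)<\infty$. By the definition of $B_c$, there is $\phi\in C_c^\infty(\R^d)$ with $\norm\phi_2=b(t)$ and $P(\phi)>Q(\phi)$. We may take $\phi$ of mean zero, because mean-zero test functions are dense in $H^2(\R^d)$. Run the equation with $v=0$ from $f_k$. Proposition~\ref{p:reach}(3), the energy identity and \eqref{e:scale} give
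\[
\liminf_{h\downarrow0}\frac{b(t+h)^2-b(t)^2}h\ge2k^4\big(P(\phi)-Q(\phi)\big)
\]
for every large $k$. So $b^2$ has an infinite right derivative wherever it is finite. A finite monotone function is differentiable almost everywhere. Hence $b\equiv\infty$ and $\cR=L^2_0$. Now choose $\phi$ with $E(\phi)<0$. Then $\Lambda(f_k)=k^4\Lambda(\phi)\to\infty$.
\end{proof}

\subsection{Rearranging and smoothing by fast flows}\label{s:fast}
We first check that a fast flow, used for a short time, acts by pure transport.

\begin{lemma}\label{l:kick}
Let $w$ be a smooth steady divergence-free field with flow maps $\Theta_t$, and let $f$ be Lipschitz. For large $A$, the solution with datum $f$ and $v=Aw$ exists on $[0,1/A]$. Moreover $u(1/A)\to f\circ\Theta_{-1}$ uniformly as $A\to\infty$.
\end{lemma}

\begin{proof}
Let $0<t\le1/A\le1$ and $S_t=S_{0,t}$. All norms in this proof are $L^\infty$ norms, and no constant depends on $A$. Put $h=e^{-t\Delta^2}f$ and $\Pi_tf=h\circ\Theta_{-At}$. Duhamel's formula gives
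\begin{equation}\label{e:param}
S_t=\Pi_t-\int_0^tS_{t-s}\cD_s\,ds,\qquad
\cD_tf=\Delta^2(h\circ\Theta_{-At})-(\Delta^2h)\circ\Theta_{-At}.
\end{equation}
The map $\Theta_{-At}$ is within $CAt$ of the identity in $C^4$. So $\norm{\cD_tf}\le CAt\sum_{j=1}^4\norm{\nabla^jh}$, and \eqref{e:free} yields
\[
\norm{\cD_tf}\le CA\min\{\norm f,t^{1/4}\norm{\nabla f}\},\qquad\norm{\cD_t\nabla\cdot H}\le CAt^{-1/4}\norm H .
\]
Since $At\le1$, \eqref{e:param} and Gronwall's inequality give $\norm{\nabla^jS_tf}\le Ct^{-j/4}\norm f$ for $j=0,1$. Inserting this back into \eqref{e:param}, we obtain
\begin{gather*}
\norm{\nabla S_tf}\le C\norm{\nabla f},\qquad\norm{\nabla S_t\nabla\cdot H}\le Ct^{-1/2}\norm H,\\
\norm{S_tf-\Pi_tf}\le Ct^{1/4}\norm{\nabla f}.
\end{gather*}
Now $u(t)=S_tf-\int_0^tS_{t-s}\nabla\cdot F(\nabla u)\,ds$. For large $A$, a continuity argument gives $\norm{\nabla u}\le C\norm{\nabla f}$ on $[0,1/A]$. The integral term has mean zero and its gradient is $O(A^{-1/2})$, so it tends to zero. Finally $\Pi_{1/A}f\to f\circ\Theta_{-1}$ uniformly.
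\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reach}]
\step{Step 1: Rearrangements.}
Let $D(f)=\operatorname{dist}_{L^2}(f,\cA_\tau)$. Every element of $\cA_\tau$ is reached strictly before time $\tau$. So Lemma~\ref{l:kick}, applied to $w$ and $-w$, shows that $D(f\circ\Theta_t)=D(f)$ for every smooth steady divergence-free $w$. We now use the familiar approximation of permutations of cubes by such maps; compare \cite{BG}.

After a change of coordinates, two adjacent cubes of a grid form the box $(-2,2)\times(-1,1)^{d-1}$. The function $\psi=((x_1/2)^{2m}+x_2^{2m})^{1/m}$ is even and homogeneous of degree two. Hence all nontrivial orbits of $\nabla^\perp\psi$ have the same period, and half a period sends $(x_1,x_2)$ to $(-x_1,-x_2)$. Multiply $\nabla^\perp\psi$ by a cutoff function of $\psi$ supported in $\{0<\psi<1\}$, and by a cutoff in $x_3,\dots,x_d$. The result is smooth, divergence free and supported in the box. For large $m$ and suitable cutoffs, its flow exchanges the two cubes outside a set of arbitrarily small measure.

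It follows that $D$ does not change when the values of a step function on the grid are permuted. Now let $f$ and $g$ have the same law, and approximate them by step functions $f'$ and $g'$ on a common grid. Increasing rearrangement is a contraction in $L^2$, so some permutation of $f'$ is within $\norm{f-f'}_2+\norm{g-g'}_2$ of $g'$. Since $D$ is $1$-Lipschitz, $D(f)=D(g)$. This proves (1).

\step{Step 2: If $f_n\in\cAb_\tau$ converge weakly in $L^2$ to $f$, then $f\in\cAb_\tau$. If $f$ is also Lipschitz, it is a bounded limit of elements of $\cA_\tau$.}
We may assume $f_n\in\cA_\tau$. Note that $\norm{f_n-f}_{H^{-1}}\to0$. By \eqref{e:H}, uniformly in $N\ge s^{-1/2}$,
\begin{gather*}
\norm{\cH_{N,s}g}_{W^{1,\infty}}\le C_s\norm g_{H^{-1}},\\
\norm{\nabla\cH_{N,s}g}_\infty\le C\norm{\nabla g}_\infty,\qquad
\norm{\cH_{N,s}g-g}_\infty\le C\sqrt s\,\norm{\nabla g}_\infty .
\end{gather*}
Choose $s_n\to0$ so slowly that $C_{s_n}\norm{f_n-f}_{H^{-1}}\to0$. Starting from $f_n$, run \eqref{e:main} with the flow $v_{N_n}$ for the time $s_n/N_n^2$, and call the result $g_n$. If $N_n$ is large enough, Theorem~\ref{t:steady}(2) applies, $g_n\in\cA_\tau$, and the right-hand side of \eqref{e:close} tends to zero. Therefore
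\[
g_n-\cH_{N_n,s_n}f\to0\quad\text{in }W^{1,\infty}.
\]
If $f$ is Lipschitz, then $\cH_{N_n,s_n}f\to f$ boundedly. For general $f$ the convergence holds in $L^2$, by density and because $\cH_{N,s}$ is an $L^2$ contraction. This proves the claim. Together with Proposition~\ref{p:lip}(3), it also proves (3).

\step{Step 3: Convex order.}
Strassen's theorem \cite{Strassen} states that if $\nu\preceq\mu$ are probability measures with finite first moments, then there are random variables $\xi_1$ and $\xi_2$, with laws $\nu$ and $\mu$, such that $\mathbb E(\xi_2\mid\xi_1)=\xi_1$. Take $\mu=\operatorname{law}(f)$ and $\nu=\operatorname{law}(g)$. Using conditional quantile functions, we obtain $\Xi\in L^2(\T^2)$ with law $\mu$ such that $q(x_1)=\int\Xi(x_1,y)\,dy$ has law $\nu$. The functions $\Xi(x_1,nx_2)$ lie in $\cAb_\tau$ by (1), and they converge weakly to $q(x_1)$. So $q\in\cAb_\tau$ by Step 2, and $g\in\cAb_\tau$ by (1).
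\end{proof}

\subsection{Redistribution of the $L^2$ norm}\label{s:steer}
It remains to prove Theorem~\ref{t:steer}. Let $2<p\le4$. Put $\varkappa=1$ if $p=4$, and $\varkappa=0$ otherwise. A rapidly oscillating one-dimensional profile evolves, to leading order, by
\begin{equation}\label{e:1d}
\partial_sG+\partial_y^4G=-\varkappa\,\partial_y\big((\partial_yG)^3\big),\qquad y\in\T .
\end{equation}
For $g\in C^\infty(\T)$ and $0\le\lambda\le1$, let $G^\lambda$ be the solution with datum $\lambda g$. It is smooth in $(\lambda,s,y)$ as long as it exists. If all these solutions exist on $[0,s]$, we call the laws $(\alpha,\beta)$ of $g$ and $G^1(s)$ an \emph{elementary pair}. For each $g$ this is the case for all small $s$. Translates and reflections of elementary pairs are elementary.

Let $\cM$ be the set of finite nonnegative measures on $\R$ with compact support. For $\mu,\nu\in\cM$, write $\mu\to\nu$ if $\nu$ is obtained from $\mu$ by finitely many moves of the following two kinds:
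\begin{itemize}
\item[(a).] replace a measure by one that is smaller for $\preceq$;
\item[(b).] replace $\rho+\theta\alpha$ by $\rho+\theta\beta$, where $\rho\in\cM$, $\theta>0$ and $(\alpha,\beta)$ is elementary.
\end{itemize}
Both moves preserve the mass and the first moment. Relations $\mu\to\nu$ can be added, and multiplied by positive numbers.

We need three lemmas. The first says that the moves can be carried out by stirring. The second says that a small amount of any measure can be produced. The third identifies the convex functionals that the moves dissipate.

\begin{lemma}\label{l:realize}
If $\mu\in\cM$ is the law of an element of $\cR$ and $\mu\to\nu$, then every function with law $\nu$ lies in $\cR$.
\end{lemma}

\begin{lemma}\label{l:seed}
Let $\mu,\alpha\in\cM$, and suppose that the support of $\mu$ has at least two points. Then $\mu\to\epsilon\alpha+\rho$ for some $\epsilon>0$ and $\rho\in\cM$.
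\end{lemma}

\begin{lemma}\label{l:rigid}
Let $\Phi:\R\to\R$ be convex, and suppose that $\int\Phi\,d\beta\le\int\Phi\,d\alpha$ for every elementary pair $(\alpha,\beta)$. Then $\Phi$ is a polynomial of degree at most two.
\end{lemma}

Granting these, we prove the theorem. The use of the Hahn--Banach theorem, and the removal of an auxiliary measure in Step 2, follow a pattern known from axiomatic thermodynamics \cite{FL,LY}.

\begin{proof}[Proof of Theorem~\ref{t:steer}]
We may assume $u_0\ne0$. Since $\cR$ is closed, we may also assume that $f$ is bounded and $\norm f_2<\norm{u_0}_2$. Let $\mu$ and $\nu$ be the laws of $u_0$ and $f$.

For a compactly supported signed measure $\omega$ with zero mass and zero first moment, put $R_\omega(z)=\int\abs{z-z'}\,d\omega(z')$. Then $R_\omega\in C_c(\R)$, and for convex $\Phi$
\begin{equation}\label{e:pot}
\int\Phi\,d\omega=\frac12\int R_\omega\,d\Phi''.
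\end{equation}
For a mean-zero probability measure $\mu'\in\cM$, write $R^{\mu'}=R_{\mu'-\delta_0}$. This function is nonnegative, and it is positive in the interior of the convex hull of $\operatorname{supp}\mu'$. By \eqref{e:pot}, $\int R^\mu dz=\norm{u_0}_2^2$ and $\int R^\nu dz=\norm f_2^2$.

\step{Step 1: There are $\alpha\to\beta$ in $\cM$ with $\nu+\alpha\preceq\mu+\beta$.}
The set
\[
\cC=\{R\in C_c(\R):R\le R_{\beta-\alpha}\text{ for some }\alpha\to\beta\}
\]
is a convex cone that contains all nonpositive functions in $C_c(\R)$. Define
\[
\mathfrak q(R)=\inf\{\theta\ge0:R-\theta R^\mu\in\cC\},\qquad R\in C_c(\R).
\]
This is finite. Indeed, by Lemma~\ref{l:seed} there is $\mu'$ with $\mu\to\mu'$ and $R^{\mu'}>0$ on $\operatorname{supp}R$. For large $\theta$ we then have $R\le\theta R^{\mu'}$, that is, $R-\theta R^\mu\le R_{\theta\mu'-\theta\mu}$.

The functional $\mathfrak q$ is sublinear. By the Hahn--Banach theorem there is a linear functional $\ell\le\mathfrak q$ on $C_c(\R)$ with $\ell(R^\nu)=\mathfrak q(R^\nu)$. We have $\ell\le0$ on $\cC$. In particular $\ell$ is positive, so it is a Radon measure. Take a convex $\Phi$ with $\Phi''=\ell$. By \eqref{e:pot}, $\Phi$ satisfies the hypothesis of Lemma~\ref{l:rigid}. Hence $\ell=\gamma\,dz$ for a constant $\gamma\ge0$. Since $\gamma\norm{u_0}_2^2=\ell(R^\mu)\le\mathfrak q(R^\mu)\le1$, we get
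\[
\mathfrak q(R^\nu)=\gamma\norm f_2^2<1 .
\]
Thus $R^\nu-R^\mu\le R_{\beta-\alpha}$ for some $\alpha\to\beta$. By \eqref{e:pot}, this is the claim.

\step{Step 2: Removing $\alpha$.}
By Step 1, $\mu+\alpha\to\mu+\beta\to\nu+\alpha$. Using the same copy of $\alpha$ repeatedly gives $n\mu+\alpha\to n\nu+\alpha$ for every $n\in\N$. Hence $\mu+\epsilon\alpha\to\nu+\epsilon\alpha$ for every $\epsilon>0$.

Fix $0<\eta<1$. By Lemma~\ref{l:seed}, $\eta\mu\to\epsilon\alpha+\rho$ for some $\epsilon>0$ and $\rho\in\cM$. The measure $\epsilon\alpha+\rho$ has mass $\eta$ and first moment zero. Therefore
\[
\mu\to(1-\eta)\mu+\epsilon\alpha+\rho\to(1-\eta)\nu+\epsilon\alpha+\rho\to(1-\eta)\nu+\eta\delta_0 .
\]
By Lemma~\ref{l:realize}, $\cR$ contains the quantile function of the last measure, viewed as a function of $x_1$. Letting $\eta\to0$, we find an element of $\cR$ with law $\nu$. By Proposition~\ref{p:reach}(1), $f\in\cR$.
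\end{proof}

We now turn to the three lemmas.

\begin{proof}[Proof of Lemma~\ref{l:realize}]
Moves of type (a) are covered by Proposition~\ref{p:reach}(2). Consider a move of type (b) from $\mu=\rho+\theta\alpha$, where $(\alpha,\beta)$ comes from the profile $g$ and the time $s$.

Let $\chi$ be the indicator function of $(0,\theta)\subset\T$. Let $b$ be a bounded function that vanishes on $(0,\theta)$ and maps Lebesgue measure on $(\theta,1)$ to $\rho$. For $k\in\N$, the function $\chi(x_2)g(kx_1)+b(x_2)$ has law $\mu$. Let $\chi_\epsilon$ and $b_\epsilon$ be mollifications of $\chi$ and $b$ with the same nonnegative kernel. By Jensen's inequality and Proposition~\ref{p:reach}(2),
\[
f_k=\chi_\epsilon(x_2)g(kx_1)+b_\epsilon(x_2)\in\cR .
\]
Let $u$ be the solution with datum $f_k$ and $v=0$. Then $U(t,y)=u(k^{-4}t,k^{-1}y)$ solves $\partial_tU+\Delta^2U=-k^{p-4}\nabla\cdot F(\nabla U)$. The function
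\[
W(t,y)=G^{\chi_\epsilon(y_2/k)}(t,y_1)+b_\epsilon(y_2/k),\qquad0\le t\le s,
\]
has the same datum, and its gradient is bounded uniformly in $k$. It solves the same equation up to the error $e_1+\nabla\cdot e_2$, where
\[
e_1=\Delta^2W-\partial_1^4W,\qquad e_2=k^{p-4}F(\nabla W)-\varkappa\big((\partial_1W)^3,0,\dots,0\big).
\]
For fixed $\epsilon$, both $e_1$ and $e_2$ tend to zero uniformly as $k\to\infty$. As long as $\norm{\nabla(U-W)}_\infty\le1$, Duhamel's formula gives
\[
\norm{(U-W)(t)}_{W^{1,\infty}}\le o(1)+C\int_0^t(t-t')^{-1/2}\norm{\nabla(U-W)(t')}_\infty\,dt' .
\]
So $U$ exists on $[0,s]$ for large $k$, and $U-W\to0$ uniformly. In the original variables,
\[
\norm{u(s/k^4)-W_k}_\infty\to0,\qquad W_k(x)=G^{\chi_\epsilon(x_2)}(s,kx_1)+b_\epsilon(x_2).
\]

Fix $\tau>0$. By Proposition~\ref{p:reach}(3), $u(s/k^4)\in\cAb_\tau$ for large $k$. All the $W_k$ have the same law, so Proposition~\ref{p:reach}(1) gives $W_1\in\cAb_\tau$. Thus $W_1\in\cR$. As $\epsilon\to0$, $W_1$ converges in $L^2$ to $\chi(x_2)G^1(s,x_1)+b(x_2)$, whose law is $\rho+\theta\beta$.
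\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:seed}]
Let $[a,b]$ be the convex hull of $\operatorname{supp}\mu$. Suppose first that $\operatorname{supp}\alpha\subset[a',b']\subset(a,b)$. By a move of type (a), collapse the parts of $\mu$ in $[a,a')$ and in $(b',b]$ to their barycenters $z_-$ and $z_+$. Each point of $[a',b']$ is a convex combination of $z_-$ and $z_+$. So $\alpha\preceq m_-\delta_{z_-}+m_+\delta_{z_+}$ for some $m_\pm\ge0$, and a second move of type (a) produces $\epsilon\alpha$ for small $\epsilon$.

It therefore suffices to enlarge $[a,b]$ indefinitely. Fix $0<\delta<(b-a)/2$ and consider $g=z-\delta\sin^4\pi y$. By \eqref{e:1d}, $\partial_sG^1(0,0)=24\pi^4\delta>0$. So there is an elementary pair $(\alpha',\beta')$ with $\operatorname{supp}\alpha'=[z-\delta,z]$ and $\max\operatorname{supp}\beta'\ge z+\eta$, where $\eta\in(0,\delta)$ does not depend on $z$. Take $z=b-\eta/2$, so that $\operatorname{supp}\alpha'\subset(a,b)$. The first paragraph, applied to $\mu/2$, gives
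\[
\mu\to\tfrac12\mu+\epsilon\alpha'+\rho\to\tfrac12\mu+\epsilon\beta'+\rho .
\]
The convex hull of the support now contains $[a,b+\eta/2]$. Repeat this with the same $\delta$ and $\eta$, and use the reflected pair at the left end.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rigid}]
The hypothesis is invariant under translations, so after mollifying we may assume that $\Phi$ is smooth. Put $\phi=\Phi''\ge0$, and differentiate $\int\Phi(G^1(s))\,dy$ at $s=0$. This gives
\[
\int\big(\phi(g)(g'')^2+\phi'(g)(g')^2g''\big)\,dy\ge\varkappa\int\phi(g)(g')^4\,dy\ge0 .
\]
The left-hand side remains nonnegative when $\phi$ is replaced by $\phi+1$, so we may assume $\phi>0$. By scaling, it is nonnegative for smooth periodic $g$ of any period.

For $L>0$ let $Y(z)=\phi(z)^{-2/3}(1-z^2/L^2)$. The solution of $g''=Y'(g)/2$ with $g(0)=L$ and $g'(0)=0$ satisfies $(g')^2=Y(g)$. It is smooth and periodic, because $Y>0$ on $(-L,L)$ and $Y$ has simple zeros at $\pm L$. Change variables to $z=g(y)$ on each half period, and put $w=Y^{3/4}$. We obtain
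\[
\int_{-L}^L\Big(\frac49\phi\,(w')^2+\frac23\phi'ww'\Big)dz\ge0 .
\]
Now $w=\phi^{-1/2}\omega$, where $\omega=(1-z^2/L^2)^{3/4}$. With $h=\phi'/\phi$, the integrand equals
\[
\tfrac29\big(2(\omega')^2+h\omega\omega'-h^2\omega^2\big).
\]
Since $h\omega\omega'\le\frac12h^2\omega^2+\frac12(\omega')^2$, it follows that
\[
\int_{-L}^Lh^2\omega^2\,dz\le5\int_{-L}^L(\omega')^2\,dz=\frac CL .
\]
Letting $L\to\infty$ gives $h\equiv0$. So $\phi$ is constant.
\end{proof}

\end{document}
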